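\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Rec}{\operatorname{Rec}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\Sep}{\operatorname{Sep}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Profinite distance, repetitions, and separating words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exponent in the separating words problem for words whose common prefix contains no high powers. If two distinct words of length at most $n$ have a common prefix with no repetition of exponent greater than $E$, then they are separated by a deterministic automaton with $E\cdot\exp(O(\sqrt{\log n\log\log n}))$ states. Adapting a construction of Xu and Regan, we show that $\exp(\Omega(\sqrt{\log n}))$ states can be necessary when $E=\exp(\sqrt{\log n})$. For this class of pairs the answer is therefore $\exp((\log n)^{1/2+o(1)})$, whereas the best published upper bound was $n^{1/4+o(1)}$. In terms of duality, the result measures how fast the finite residuation ideals of the algebra of recognizable languages separate such words in the free profinite monoid. Words with arbitrarily high powers in their common prefix are not covered.
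\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Gehrke \cite{Gehrke} showed that the profinite completion of an algebra is the extended Stone dual of the Boolean residuation algebra of its recognizable subsets. In this duality, finite quotients of the completion correspond to finite Boolean residuation ideals, and classes of languages are described by equations between points of the completion \cite{GGP}. For a free monoid there is a natural chain of such ideals, the $k$th being generated by the languages of automata with $k$ states. Any two distinct words are told apart by some member of the chain. The duality does not say by which one, and this is what one needs to know in order to relate the profinite metric to the length of words.

This quantitative question is the \emph{separating words problem}, posed by Goral\v{c}\'ik and Koubek in 1986 \cite{GK}. Let $\sep(u,v)$ be the least number of states of a deterministic automaton accepting exactly one of $u$ and $v$. How large can it be for distinct words of length at most $n$? Up to logarithmic factors, Robson \cite{Robson} obtained the upper bound $n^{2/5}$, Chase \cite{Chase} obtained $n^{1/3}$, and Bathie \cite{Bathie} recently obtained $n^{1/4}$. Much smaller automata suffice when one of the words is random \cite{BathieHalf}. The lower bound was logarithmic for a long time, see \cite{DESW,BKSS}, and Xu and Regan \cite{XR} have now raised it to $\exp(c\sqrt{\log n})$.

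Our main result is an upper bound of the same shape as this lower bound, under a hypothesis on repetitions. A word has \emph{exponent at most $E$} if each of its factors with a period $p$ has length at most $Ep$.

\begin{theorem}\label{thm:upper}
There is a constant $C$ with the following property. Let $n\geq3$ and $E\geq2$, and let $w$ be a word of length at most $n$ and exponent at most $E$, over any alphabet. Then some deterministic automaton with at most
\[
E\cdot\exp\bigl(C\sqrt{\log n\,\log\log n}\,\bigr)
\]
states accepts $w$ and rejects all its proper prefixes. The same bound holds for $\sep(u,v)$ whenever $u\neq v$ have longest common prefix $w$.
\end{theorem}

Nothing is assumed about $u$ and $v$ beyond their first difference. In particular, a square-free or cube-free word is separated from every other word by an automaton with $n^{o(1)}$ states. Let $\Sep(n,E)$ be the maximum of $\sep(u,v)$ over distinct words of length at most $n$ whose longest common prefix has exponent at most $E$.

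\begin{theorem}\label{thm:tight}
There are $c,C>0$ such that, for all large $n$ and all $E$ between $\exp(\sqrt{\log n})$ and $\exp(\sqrt{\log n\log\log n})$,
\[
\exp\bigl(c\sqrt{\log n}\,\bigr)\leq\Sep(n,E)\leq\exp\bigl(C\sqrt{\log n\,\log\log n}\,\bigr).
\]
\end{theorem}

The automaton of Theorem~\ref{thm:upper} cuts its input into a hierarchy of blocks, using random fingerprints. Each level costs a factor $(\log n)^{O(1)}$ in the number of states, yet it makes the blocks longer by a factor $\exp(\Theta(\sqrt{\log n\log\log n}))$. This is possible because all levels share one large counter, the position modulo a random prime $q$. The difficulty is that the blocks then depend on $q$, so there is no immediate reason why their end points should be well spread modulo $q$. We overcome it by testing the fingerprints at a few positions chosen in advance, independently of $q$. These tests show that two stretches with the same fingerprints contain an exact repetition of the input, and exact repetitions are too scarce to conspire with $q$.

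Several ingredients come from earlier work. Counting positions modulo a prime and using the spacing of repeated factors goes back to Robson \cite{Robson}. Locating a position through nested pivots, and checking gaps with small primes, are ideas of Bathie \cite{Bathie}. Lemma~\ref{lem:tests} is the halving argument behind deterministic sampling \cite{Vishkin} and non-clashing teaching \cite{KSZ}, and randomized block hierarchies are familiar from string algorithms \cite{MSU}. The lower bound is that of Xu and Regan, to which we only add control of repetitions.

Section~\ref{sec:prelim} relates separation to duality and proves two combinatorial lemmas. Section~\ref{sec:hierarchy}, the core of the paper, constructs and analyses the hierarchy. In Section~\ref{sec:appl} we deduce the two theorems and a consequence for equations.

\section{Preliminaries on recognition and separation}\label{sec:prelim}

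\subsection{Finite residuation ideals}

Let $A$ be a finite alphabet and let $\mathcal R_k$ be the Boolean subalgebra of $\Rec(A^*)$ generated by the languages of deterministic automata with at most $k$ states. It is finite, and it is closed under left and right quotients by words, since these amount to changing initial and final states. A residual by an arbitrary language is an intersection of such quotients. Thus $\mathcal R_k$ is a Boolean residuation ideal, and by \cite{Gehrke} it is dual to a finite quotient of $\widehat{A^*}$. For words $u\neq v$, the following are equivalent: $\mathcal R_k$ satisfies the equation $u\leftrightarrow v$; the identity $u=v$ holds in the monoid $T_k$ of all maps on $k$ points; and $\sep(u,v)>k$. The completion of $A^*$ for the metric $2^{-\sep(u,v)}$ is $\widehat{A^*}$.

\subsection{Repetitions and test sets}

Two occurrences of a word of length $K$ at distance $s<K$ form a factor of length $K+s$ with period $s$. Hence:
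\begin{equation}\label{eq:spacing}
\parbox{0.8\textwidth}{in a word of exponent at most $E$, distinct occurrences of a factor of length $K$ are at distance at least $K/E$.}
\end{equation}

\begin{lemma}\label{lem:tests}
Let $\mathcal W$ be a finite set of words of the same length. One can assign to each $w\in\mathcal W$ a set $Z(w)$ of at most $\log_2|\mathcal W|$ positions so that any two distinct $w,w'\in\mathcal W$ differ at a position in $Z(w)\cup Z(w')$.
\end{lemma}

\begin{proof}
If $|\mathcal W|>1$, choose a position $d$ where the words do not all agree, and partition $\mathcal W$ by the letter at $d$. Apply induction to each class. Then add $d$ to $Z(w)$ for all $w$ outside one largest class. The classes receiving $d$ have size at most $|\mathcal W|/2$, and of any two classes at least one receives $d$.
\end{proof}

\subsection{Fingerprints}\label{subsec:finger}

Let $L$ be a large integer. A \emph{small prime} is a prime in $(L^5,2L^5]$. There are at least $3L^4$ of them, so a random small prime divides a given nonzero integer of absolute value at most $2^{3L}$ with probability at most $L^{-3}$.

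A \emph{record} is a finite sequence of triples $(r_k,v_k,\ell_k)$, whose entries are called \emph{residue}, \emph{value} and \emph{length}. The lengths are positive integers, and the $k$th term \emph{occupies} the interval $(\ell_1+\dots+\ell_{k-1},\ \ell_1+\dots+\ell_k]$. A \emph{random fingerprint} $\varphi$ is defined as follows. Choose a random small prime $p$, and associate with the $k$th term the symbol
\[
\bigl(r_k,\ v_k,\ k\bmod p,\ (\ell_1+\dots+\ell_k)\bmod p\bigr).
\]
For each possible symbol choose, independently, a uniform permutation of $\{1,\dots,L^4\}$. The fingerprint of a record consists of its number of terms modulo $p$, together with the image of $1$ under the product of the permutations of its symbols.

\begin{definition}
A term of a record is \emph{accessible} if, in every sequence of consecutive terms containing it, at least nine tenths of the terms have a residue which occurs only once in that sequence.
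\end{definition}

\begin{lemma}\label{lem:finger}
Let $u$ and $v$ be records with the same total length, at most $2^{3L}$. Suppose $u$ has an accessible term $\tau$ such that no term of $v$ both occupies the same interval and has the same value. Then $\Pr[\varphi(u)=\varphi(v)]\leq10L^{-3}$.
\end{lemma}

\begin{proof}
If the numbers of terms differ, the prime detects this with probability at least $1-L^{-3}$. So assume they are equal. We consider pairs $(u',v')$ of sequences of consecutive terms of $u$ and $v$ which have the same indices and occupy the same interval, with $\tau$ in $u'$. For fixed $p$, let $f(u',v')$ be the probability that the two products of permutations agree at a given point. By symmetry this does not depend on the point. If some symbol occurs exactly once in $u'$ and not at all in $v'$, then $f(u',v')=L^{-4}$.

We start with $(u,v)$ and shrink the pair by a procedure which does not depend on the random choices. Let $s$ be the number of terms of $u'$. If $s=1$, the two values differ and we stop. Otherwise at least $9s/10$ residues occur exactly once in $u'$. If one of them is absent from $v'$, we stop. If not, at most $s/10$ of them occur more than once in $v'$. Thus all but $s/5$ terms of $u'$ have a residue occurring exactly once in each of $u'$ and $v'$. Choose such a term whose rank in $u'$ lies in $[s/4,3s/4]$, and compare it with the term of $v'$ having the same residue. If their values, indices or right end points differ, we stop. In every stopping case, $f(u',v')=L^{-4}$ unless $p$ divides one particular nonzero difference.

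In the remaining case the two terms have the same symbol, whose permutation $\pi$ is independent of all the others involved. Cut both sequences just after this term, so that $u'=u_1u_2$ and $v'=v_1v_2$. Condition on the other permutations. If the two points reached just before applying $\pi$ are distinct, their images under $\pi$ form a uniform pair of distinct points, and the final points agree with probability at most $1/(L^4-1)$. If they are equal, their common image is uniform. It follows that
\[
f(u',v')\leq\min\{f(u_1,v_1),f(u_2,v_2)\}+1/(L^4-1).
\]
Continue with the part containing $\tau$, which has at most $3s/4$ terms. The procedure stops after fewer than $8L-1$ cuts, so the probability in the lemma is at most $L^{-3}+8L/(L^4-1)\leq10L^{-3}$.
\end{proof}

\section{A random hierarchy of blocks}\label{sec:hierarchy}

Fix a word $w$ of length at most $n$ and exponent at most $E$. We may assume that $n$ is large and that $E$ is an integer with $2\leq E\leq n$. In this section logarithms are in base $2$, and all implied constants are absolute.

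\subsection{The construction}

Put
\begin{gather*}
L=\lceil\log n\rceil,\qquad h=\lceil6\sqrt{L\log L}\,\rceil,\qquad t=\lceil L/h\rceil,\qquad N=2^h,\\
m=8L,\qquad b=40L^2,\qquad g=bh,\qquad B=gN,\\
K_j=B^j,\qquad D_j=LK_j,\qquad \eps_j=L^{9j}N^{-1/3}.
\end{gather*}
Then $K_t\geq n$, $g=O(L^3)$, and $\eps_t\leq L^{-10}$. An interval of $K_j$ positions is a \emph{$j$-cell}, and an interval of $D_j$ positions is a \emph{$j$-segment}.

Let $T=K_{t+3}$. Pad $w$ on each side with $(t+2)T$ new and pairwise distinct letters. The resulting word $X=X_1X_2\cdots$ has exponent at most $E$ and length at most $2^{3L}$. A position or interval is \emph{$j$-inner} if it is at distance at least $jT$ from both ends of $X$. This notion only serves to keep us away from the ends.

Choose a uniform prime $q$ in $(EB^7,2EB^7]$. There are at least $EB^7/(10L)$ such primes, so
\begin{equation}\label{eq:q}
\Pr[\,q\mid s\,]\leq\frac1{EB^6}\qquad\text{whenever }0<|s|\leq2^{3L}.
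\end{equation}
The \emph{residue} of a position is its class modulo $q$.

We define sets of \emph{marks} $M_0\supseteq M_1\supseteq\dots\supseteq M_t$, all containing $0$. A \emph{$j$-block} is an interval $(a,a']$ between consecutive marks of $M_j$. Each block receives a \emph{value}. The record of a sequence of blocks lists, for each of them, the residue of its right end point, its value and its length. At level $0$ every position is a mark, and the value of a block is its letter. We pass from level $j$ to level $j+1$ in two steps, each using fresh independent random choices.

\emph{Marks.} Starting from the left, divide the $j$-blocks into \emph{batches} of $b$ consecutive blocks, and the batches into \emph{groups} of $h$ consecutive batches. Choose random small primes $p_1,\dots,p_h$ and a uniform random function $\chi$ with values in $\mathbb Z/2\mathbb Z$. If the $k$th batch of a group has record $(r_l,v_l,\ell_l)_{l\leq b}$, its \emph{bit} is
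\[
\sum_{l=1}^{b}\chi(k,l,r_l,v_l,\ell_l\bmod p_k).
\]
A group is \emph{selected} if its $h$ bits all equal $1$, which happens with probability $1/N$. The nonzero marks of $M_{j+1}$ are the right end points of the selected groups.

\emph{Values.} Choose independent random fingerprints $\varphi_1,\dots,\varphi_{L^4}$ and a uniform random function $\sigma$ from residues to $\{1,\dots,L^4\}$. The \emph{seed} of a $(j+1)$-block $(a,a']$ is $\sigma(a\bmod q)$. Its value consists of its seed $i$ and the fingerprint under $\varphi_i$ of the record of the $j$-blocks it contains.

\begin{lemma}\label{lem:size}
For each outcome of the random choices, there is a deterministic automaton with $E\cdot2^{O(\sqrt{L\log L})}$ states which, reading $X$, knows at each position its residue and the sets $M_j$ to which it belongs.
\end{lemma}

\begin{proof}
The automaton stores the position modulo $q$. To find the marks of level $j+1$, it stores the rank of the current $j$-block in its group, the length of that block modulo the relevant $p_k$, the partial bit of the current batch, and whether the earlier bits of the group were all $1$. To compute the value of the current $(j+1)$-block, it stores the seed, two counters modulo a small prime, and a point of $\{1,\dots,L^4\}$. After each letter the levels are updated from the bottom upwards. The random functions are part of the transition table. This gives $qL^{O(t)}$ states.
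\end{proof}

\subsection{Reliable positions and clean marks}

The notions in this subsection are used in the analysis only. We say that $y$ and $y+s$ \emph{match at level $j$} if they lie in $j$-blocks with the same value, the second block being the translate of the first by $s$.

Apply Lemma~\ref{lem:tests} to the set of factors of $X$ of length $2K_j$. The \emph{$j$-windows} of a position $z$ are the $m$ intervals
\[
[z+2lD_j,\ z+2lD_j+2K_j),\qquad 0\leq l<m.
\]
The \emph{test positions} of a window are those designated by $Z(u)$, where $u$ is the factor of $X$ in that window. A window has at most $3L$ test positions, and \emph{they do not depend on any random choice}.

\begin{definition}
A position $z$ is \emph{$j$-reliable} if its $j$-windows lie in $X$ and the following holds for every shift $s$. If $y$ and $y+s$ match at level $j$ for all test positions $y$ of these windows, then fewer than $m/2$ of the windows have a test position $y$ with $X_y\neq X_{y+s}$.

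A batch of $j$-blocks is \emph{sound} if its length lies in $(2mD_j,(b+1)D_j]$ and at least three quarters of its first $K_j$ positions are $j$-reliable. Two distinct batches are \emph{twins} if they have the same record.

All marks of level $0$ are \emph{clean}. A mark of level $j+1$ is \emph{clean} if it is clean at level $j$ and it ends a group all of whose batches are sound.
\end{definition}

Note that cleanness at level $j+1$ does not depend on the values at level $j+1$. The next lemma turns a coincidence of fingerprints into a property of $X$ and $q$ alone.

\begin{lemma}\label{lem:twins}
Suppose two sound batches of $j$-blocks are twins, so that the second is the translate of the first by some $s\neq0$. Then $q\mid s$, and the first batch contains a cell of the form $(kK_j,(k+1)K_j]$ at each position $y$ of which $X_y=X_{y+s}$.
\end{lemma}

\begin{proof}
Equality of the residues gives $q\mid s$. By soundness there is a position $z$ among the first $K_j$ positions of the first batch such that both $z$ and $z+s$ are $j$-reliable. The windows of $z$ lie inside that batch, and every $y$ in the batch matches $y+s$ at level $j$.

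Suppose each window of $z$ carries a different factor from the corresponding window of $z+s$. By Lemma~\ref{lem:tests}, each of these $m$ pairs of factors differs at a test position of one of the two windows. Hence $z$ or $z+s$ has at least $m/2$ windows with such a test position, contradicting its reliability. So some window of $z$ is repeated exactly at distance $s$, and this window contains a cell of the required form.
\end{proof}

Call a $j$-segment $I$ \emph{regular} if $L/2\leq|M_j\cap I|\leq2L$. The rest of the section proves the following statement by induction on $j$.

\begin{proposition}\label{prop:main}
For $0\leq j\leq t$ the following hold, all intervals being $j$-inner and all marks being of level $j$.
\begin{enumerate}
\item[(a)] The expected number of marks in a $j$-cell which are not clean is at most $\eps_j$.
\item[(b)] For any $j$-cells $I,I'$, the expected number of pairs of distinct clean marks $(a,a')\in I\times I'$ with the same residue is at most $\eps_jB^{-3}$.
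\item[(c)] For any $j$-segment $I$, we have $\Ex\bigl[(1+|M_j\cap I|)\,\mathbf 1_{I\text{ is not regular}}\bigr]\leq\eps_j$.
\item[(d)] For any $(j+1)$-cell $I$, we have $\Ex\bigl||M_j\cap I|-B\bigr|\leq\eps_jB$.
\end{enumerate}
\end{proposition}

At level $0$, statement (b) follows from \eqref{eq:q} and the others are trivial.

\subsection{Most positions are reliable}

In this subsection we assume Proposition~\ref{prop:main} at all levels up to $j$. A mark is \emph{repeated} in an interval if another mark of the same level in that interval has the same residue.

\begin{lemma}\label{lem:repeated}
In a $j$-inner interval made of $k\leq B^3$ $j$-cells, the expected number of repeated marks of level $j$ is at most $3k\eps_j$.
\end{lemma}

\begin{proof}
There are three kinds of repeated marks: those which are not clean, those which are the only clean mark in their residue class, and those which share their class with another clean mark while being clean themselves. Marks of the second kind are at most as numerous as those of the first. By (a) and (b) the expectation is at most $2k\eps_j+k^2\eps_jB^{-3}$.
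\end{proof}

For a position $z$ and $0\leq r\leq\lceil\log B\rceil$, let $I_r=[z-2^rD_j,z+2^rD_j)$. Each half of $I_r$ is made of $2^r$ $j$-segments. We say that $z$ is \emph{$j$-good} if:
\begin{enumerate}
\item both halves of $I_0$ are regular, and all their marks are clean;
\item for each $r$, fewer than $2^r/40$ marks are repeated in $I_r$;
\item for each $r$, at least half the segments in each half of $I_r$ are regular.
\end{enumerate}
By (1), both end points of the $j$-block containing a $j$-good position lie in $I_0$.

\begin{lemma}\label{lem:good}
A $(j+\frac12)$-inner position $z$ is $j$-good with probability $1-O(L^2\eps_j)$. If $z$ is $j$-good, consider any sequence of consecutive $j$-blocks which includes the block containing $z$ and whose right end points lie in $[z-D_{j+1},z+D_{j+1})$. Then at least nine tenths of these end points have a residue occurring only once among them.
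\end{lemma}

\begin{proof}
By (a) and (c), condition (1) fails with probability $O(L\eps_j)$. For a given $r$, Markov's inequality and Lemma~\ref{lem:repeated} show that (2) fails with probability $O(L\eps_j)$, and by (c) condition (3) fails with probability $O(\eps_j)$. There are at most $L$ values of $r$.

For the second assertion, let $r$ be least such that $I_r$ contains all the end points. If $r=0$, none is repeated, by (2). Otherwise the end points include all the marks in one half of $I_{r-1}$, so there are at least $2^r/4$ of them, by (3). Fewer than $2^r/40$ are repeated.
\end{proof}

\begin{lemma}\label{lem:reliable}
A $(j+1)$-inner position $z$ is $j$-reliable with probability $1-O(L^5\eps_j)$.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the event that, for every $i\leq j$,
\begin{itemize}
\item all test positions of the $j$-windows of $z$ are $i$-good, and
\item the $i$-blocks containing test positions of different windows have left end points with different residues.
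\end{itemize}
There are at most $24L^2$ test positions, so the first condition fails with probability $O(L^5\eps_j)$. Suppose it holds. Test positions of different windows are at least $D_j$ apart, so they lie in different $j$-blocks, and hence in different $i$-blocks. The left end point of the $i$-block containing a test position $y$ is a clean mark in $[y-D_i,y)$. By (b), a given pair of test positions and a given level $i$ therefore violate the second condition with probability at most $L^2\eps_iB^{-3}$. Thus $\Pr[\mathcal G]=1-O(L^5\eps_j)$.

Suppose $\mathcal G$ holds and $z$ is not reliable. Then there are a shift $s$ and $m/2$ windows, each with a test position $y$ such that $X_y\neq X_{y+s}$, while $y$ and $y+s$ match at level $j$. In each of these windows take the first test position with $X_y\neq X_{y+s}$. It does not match $y+s$ at level $0$. So there is a level $i(y)$, with $1\leq i(y)\leq j$, at which it matches $y+s$ although it does not at level $i(y)-1$. The number of possibilities for $s$, the windows and the levels $i(y)$ is at most $2^{3L+1}2^mt^{m/2}$. We fix one of them and bound its probability.

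Expose the random choices in the order of the construction. Consider the moment when $M_i$ is known but the values of level $i$ are not, and let $Y$ be the set of chosen positions with $i(y)=i$. At this moment we know whether the following necessary conditions hold: each $y\in Y$ is $(i-1)$-good and $i$-good; it does not match $y+s$ at level $i-1$; the $i$-blocks containing $y$ and $y+s$ are translates by $s$; and the left end points of the $i$-blocks containing the positions of $Y$ have distinct residues. Assume that they do hold.

For $y\in Y$, consider the records of the $(i-1)$-blocks inside the two $i$-blocks containing $y$ and $y+s$. By Lemma~\ref{lem:good}, the term of the first record containing $y$ is accessible. Since there is no match at level $i-1$, Lemma~\ref{lem:finger} applies to these two records.

The seeds of the blocks containing the positions of $Y$ are independent and uniform. Taking them in order, each equals an earlier one with conditional probability at most $m/L^4=8L^{-3}$. Now condition on $\sigma$. The positions whose seed is new use independent fingerprints. For each of them the two values agree with probability at most $10L^{-3}$: if the two seeds differ then so do the values, and otherwise we use Lemma~\ref{lem:finger}. Hence all positions of $Y$ match at level $i$ with conditional probability at most $(18L^{-3})^{|Y|}$.

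Multiplying over the levels and summing over the possibilities, we find that $\mathcal G$ holds and $z$ is not reliable with probability at most
\[
2^{3L+1}\,(72\,tL^{-3})^{4L}\leq2^{-L}\leq\eps_0.\qedhere
\]
\end{proof}

\subsection{The induction step}

Assume Proposition~\ref{prop:main} up to level $j<t$. We prove its four statements at level $j+1$. Batches and groups below consist of $j$-blocks, and we use repeatedly that $1/N\leq\eps_0\leq\eps_j$.

\subsubsection*{Statement {\rm(a)}}
Let $I$ be a $(j+1)$-cell. We first count the unsound batches which start and end in $I$. Cover $I$ by $B/L$ consecutive $j$-segments and add $b$ more on the right. Call a mark of $M_j\cap I$ \emph{tame} if its segment and the next $b$ segments are regular. An irregular segment is responsible for at most its own marks and $2Lb$ others failing to be tame. By (c), the expected number of marks which are not tame is $O(L^2B\eps_j)$.

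A batch starting at a tame mark has length at most $(b+1)D_j$. Its length exceeds $2mD_j$, because $2m+1$ regular segments contain at most $2L(2m+1)<b$ marks. If such a batch is unsound, it therefore contains at least $K_j/4$ unreliable positions. By Lemma~\ref{lem:reliable}, the expected number of these batches is $O(L^5B\eps_j)$.

All groups ending in $I$, except the first, also start in $I$. So the expected number of groups ending in $I$ which contain an unsound batch, or end at a mark that is not clean, is at most $1+O(L^5B\eps_j)$. Each is selected with probability $1/N$, independently of the levels up to $j$. This gives $O(L^5g\eps_j)=O(L^8\eps_j)\leq\eps_{j+1}$.

\subsubsection*{Statement {\rm(b)}}
Let $I,I'$ be $(j+1)$-cells. Consider the pairs of distinct groups, made of sound batches, which end at clean marks of level $j$ with the same residue, one in $I$ and one in $I'$. We bound the expected number of such pairs in which both groups are selected.

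First take the pairs in which, for every $k\leq h$, the two $k$th batches are not twins. The two $k$th bits are then independent, unless $p_k$ divides a particular nonzero difference of lengths. So both groups are selected with probability at most
\[
\bigl((1+L^{-3})/4\bigr)^h\leq2N^{-2}.
\]
By (b) at level $j$, these pairs contribute at most $2N^{-2}B^2\eps_jB^{-3}=2g^2\eps_jB^{-3}$.

Each remaining pair contains a pair of twins. A group of sound batches has length at most $h(b+1)D_j\leq K_{j+1}$, so the two groups lie in the intervals $J,J'$ obtained by extending $I,I'$ to the left by $K_{j+1}$. By Lemma~\ref{lem:twins}, there are a cell $(kK_j,(k+1)K_j]$ in the first group and a nonzero multiple $s$ of $q$ such that the factor in this cell recurs at distance $s$, inside the second group. The cell and $s$ determine both groups. There are at most $2B$ such cells in $J$. By \eqref{eq:spacing}, the factor in each has at most $3BE$ occurrences in $J'$, and these occurrences do not depend on $q$. By \eqref{eq:q}, the expected number of remaining pairs is at most
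\[
2B\cdot3BE\cdot\frac1{EB^6}=6B^{-4}.
\]
The sum of the two contributions is $O(L^6\eps_jB^{-3})\leq\eps_{j+1}B^{-3}$.

\subsubsection*{Statements {\rm(c)} and {\rm(d)}}
Let $I$ be an interval of length $\ell K_{j+1}$, where $\ell=L$ or $\ell=B$. Call a group \emph{private} if it starts and ends in $I$ and none of the right end points of its blocks is repeated in $I$. Let $G$ be the number of private groups, $Y$ the number of selected private groups, and $Y'$ the number of other selected groups ending in $I$. Then $|M_{j+1}\cap I|=Y+Y'$.

Distinct private groups evaluate $\chi$ at disjoint sets of arguments. So, given the levels up to $j$, the variable $Y$ is binomial with parameters $G$ and $1/N$. The number of groups ending in $I$ differs from $|M_j\cap I|/g$ by at most $1$. By Lemma~\ref{lem:repeated}, in expectation at most $1+3\ell B\eps_j$ of them are not private. Putting $\Delta=|G/N-\ell|$ and using (d) at level $j$, we obtain
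\[
\Ex\Delta\leq5g\ell\eps_j,\qquad\Ex Y'\leq4g\ell\eps_j.
\]

For $\ell=B$ we have $\Ex|Y-G/N|\leq\sqrt{\Ex\,G/N}\leq\sqrt{2B}$. Hence
\[
\Ex|Y+Y'-B|\leq\sqrt{2B}+9gB\eps_j\leq\eps_{j+1}B,
\]
which is (d).

For $\ell=L$ we bound the expectation of $1+Y$ on the event that $I$ is not regular, in three cases. The case $\Delta>L/4$ contributes at most $9\,\Ex\Delta$, since there the conditional mean of $1+Y$ is at most $1+L+\Delta\leq9\Delta$. If $\Delta\leq L/4$, Chernoff's bound gives $Y\notin[L/2,2L]$ with conditional probability at most $2e^{-L/24}$, and $1+Y\leq2LN$, so this case contributes at most $4LNe^{-L/24}\leq\eps_0$. Finally, if $Y\in[L/2,2L]$ and $I$ is not regular, then $Y'\geq1$ and $1+Y\leq3LY'$. Adding $\Ex Y'$, the expectation in (c) is $O(gL^2\eps_j)\leq\eps_{j+1}$.

This completes the proof of Proposition~\ref{prop:main}.\qed

\section{Applications to separation and equations}\label{sec:appl}

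\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We may assume that $w$ is nonempty. Let $w$ occupy $(a_0,z]$ in $X$. By Lemma~\ref{lem:good}, the position $z$ is $j$-good for all $j\leq t$ with probability $1-O(L^3\eps_t)>0$. Fix such an outcome. We run the automaton of Lemma~\ref{lem:size} on $w$, starting it in the state it has at position $a_0$. Alongside it we run a list of instructions of the form ``wait for the next mark of level $j$ with residue $r$''. We choose the list so that the last instruction is completed exactly at $z$.

Treat the levels $j=t,t-1,\dots,0$ in turn. Let $a$ be the position reached so far, initially $a_0$. When level $j$ begins we have $z-a\leq D_{j+1}$. For $j=t$ this is because $n\leq K_t$. For $j<t$ it is because $(a,z]$ contains no mark of level $j+1$, whereas $[z-D_{j+1},z)$ contains one.

Suppose that $(a,z]$ contains $s\geq1$ marks of level $j$. Among them choose the last one whose residue differs from those of all the earlier ones. A single instruction takes us to this mark. Every later mark in the list repeats a residue. Apply Lemma~\ref{lem:good} to the blocks ending at these $s$ marks together with the block containing $z$. It shows that at most $(s+1)/10\leq s/2$ marks remain. After $O(L)$ instructions no mark of level $j$ remains, and we pass to the next level. At level $0$ every position is a mark, so we finish at $z$.

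The list has $O(tL)$ instructions. The product automaton thus has $E\cdot2^{O(\sqrt{L\log L})}$ states, and it enters a final state for the first time at the end of $w$.

If $u\neq v$ have longest common prefix $w$, then one of them, say $u$, continues with a letter $\alpha$. From the final state, send $\alpha$ to an accepting sink and every other letter to a rejecting sink. With the first sink as its only accepting state, the automaton accepts $u$ and rejects $v$.
\end{proof}

\subsection{The lower bound}

We use two results of Xu and Regan over the alphabet $\{0,1\}$. The first \cite[Theorem~2.1]{XR} is that the symmetric group on $k$ points satisfies an identity $u=v$ between distinct words of the same length $\exp(O(\log^2k))$.

The second is the construction in \cite[Section~2.5]{XR}, see Lemmas 2.7--2.9 and the proof of Lemma 2.2 there. A \emph{stage} consists of a word $R$ and a finite family $\mathcal A$ of words, called labels, which includes $R$, $0R$ and $1R$. Initially $R$ is empty and these are the only labels. At each stage one chooses a \emph{covering list} $v_1,\dots,v_M$ of products of labels. Being covering means that each of certain requirements is met by some word of the list, so the property is preserved when words are added. There is such a list with $M=k^{O(1)}$ in which each word is a product of $(k|\mathcal A|)^{O(1)}$ labels. With $F=v_1\cdots v_M$, the next stage has $R'=RF^{k^2}$ and the labels $R'$, $0R'$, $1R'$ and
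\[
v_1\cdots v_i\,v_l\,v_{i+1}\cdots v_M\,F^e\qquad(0\leq i\leq M,\ 1\leq l\leq M,\ k^2\leq e<2k^2).
\]
After $r=\lceil2\log_2k\rceil$ steps, take one more covering list, with product $F$, and put $W=RF0R$. Their result is that, in every automaton with $k$ states, both $0W$ and $1W$ permute the image of $W$.

\begin{lemma}\label{lem:W}
The covering lists can be chosen so that $W$ has length $\exp(O(\log^2k))$ and exponent at most $k^{O(1)}$.
\end{lemma}

\begin{proof}
We first recall Robson's observation that, for any word $G$, one of $G0$ and $G1$ has no period at most $|G|/2$. Indeed, suppose they have such periods $p$ and $p'$, and let $e=|G|+1$. Then $0=G_{e-p}=G_{e-p-p'}=G_{e-p'}=1$.

Let $\ell_i$ be the greatest length of a label at stage $i$. Append a longest label to the covering list, and let $G$ be the product of the resulting list. Then append $0R$ or $1R$, according to the observation. The final product $F_i$ has a prefix longer than $\ell_i$ with no period at most $\ell_i/2$. The number of labels remains polynomial in $k$ at every stage. So, for some $H=k^{O(1)}$, we have $\ell_0=1$, $\ell_{i+1}\leq H\ell_i$ and $|W|\leq H\ell_r$. This gives the bound on the length.

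Let $f$ be a factor of $W$ with period $p$. If $\ell_{r-1}<2p$, then $|f|\leq|W|\leq2H^2p$. Otherwise let $i$ be least with $\ell_i\geq2p$, so that $1\leq i<r$ and $\ell_i\leq2Hp$. Then $f$ cannot contain $F_i$. But $W$ is a product of labels of stage $i+1$, and each of these ends with $F_i$. Hence $|f|\leq2\ell_{i+1}\leq4H^2p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
The upper bound follows from Theorem~\ref{thm:upper}. For the lower bound, take the identity $u=v$ of the symmetric group on $k$ points. By cancellation we may assume that $u$ and $v$ begin with different letters. Replace each letter $\alpha$ in $u$ and $v$ by $\alpha W$, and prefix both results with $W$. The two words obtained have length $\exp(O(\log^2k))$, and their longest common prefix is $W$.

No automaton with $k$ states separates them. After reading $W$ it is in the image of $W$, on which $0W$ and $1W$ act as permutations of at most $k$ points, and these satisfy $u=v$. Now take $k=\lfloor\exp(c\sqrt{\log n})\rfloor$ with $c>0$ small. The words then have length at most $n$ and, by Lemma~\ref{lem:W}, their common prefix has exponent at most $\exp(\sqrt{\log n})$.
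\end{proof}

\subsection{Short equations contain high powers}

Xu and Regan's equations for $\mathcal R_k$ have length $\exp(O(\log^2k))$. Theorem~\ref{thm:upper} restricts the form of any substantially shorter ones.

\begin{corollary}
There is $c>0$ such that the following holds for large $k$. Suppose $\mathcal R_k$ satisfies $u\leftrightarrow v$, or equivalently $T_k$ satisfies $u=v$, for distinct words of length at most $\exp(c\log^2k/\log\log k)$. Then the common prefix of $u$ and $v$ contains a repetition of exponent greater than $\sqrt k$.
\end{corollary}

\begin{proof}
Otherwise Theorem~\ref{thm:upper} gives $\sep(u,v)\leq\sqrt k\cdot k^{O(\sqrt c)}$, which is at most $k$ when $c$ is small.
\end{proof}

\begin{remark}
We do not know whether the bound $\exp((\log n)^{1/2+o(1)})$ holds for all pairs of words. The hypothesis on repetitions enters the proof only through \eqref{eq:spacing}, in the count of twins. The construction does need it: inside a very high power the marks eventually recur periodically, and their residues cease to be distinct. By the corollary, such powers are the only remaining source of a larger exponent in the separating words problem.
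\end{remark}

\end{document}
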